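# Weighted Geometric Set Cover in Optimal Deterministic Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a deterministic $O(n\log n)$-time, $O(1)$-approximation algorithm for covering points by weighted halfspaces in $\mathbb R^3$, or by weighted disks in the plane. The running time is optimal. The best previous bound for the weighted problem was $O(n\log^4 n\log\log n)$ and required randomization. The best previous deterministic bound for the unweighted problem was $O(n\log^3 n\log\log n)$.

## 1. Introduction

Let $X$ be a set of points and $S$ a set of closed halfspaces in $\mathbb R^3$, with $n=|X|+|S|$. Each $h\in S$ has a weight $w(h)>0$. Let $\mathrm{OPT}$ be the minimum weight of a subfamily of $S$ that covers $X$.

### Previous results

Polynomial-time $O(1)$-approximations were given by Brönnimann and Goodrich [3] for unit weights, and by Chan, Grant, Könemann and Sharpe [5], building on Varadarajan [19], for arbitrary weights. Chekuri, Har-Peled and Quanrud [10] approximately solved the weighted LP relaxation in randomized near-linear time. To our knowledge, the fastest $O(1)$-approximation algorithms are as follows.

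| Source | Weights | Type | Time |
|---|---|---|---|
| Agarwal–Pan [1] | unit | randomized | $O(n\log^4 n)$ |
| Chan–He 2020 [6] | unit | randomized | $O(n\log n\,(\log\log n)^3)$ |
| Chan–He 2021 [7] | unit | randomized | $O(n\log n)$ |
| Chan–He 2020 [6] | unit | deterministic | $O(n\log^3 n\log\log n)$ |
| Chan–He 2020 [6] | arbitrary | randomized | $O(n\log^4 n\log\log n)$ |
| **This paper** | **arbitrary** | **deterministic** | $O(n\log n)$ |

Chan and He [6] left open the problem of finding an efficient deterministic algorithm for the weighted case.

### New result

**Theorem.** There is a deterministic algorithm that, given $X$ and $S$ with arbitrary positive real weights, finds a cover of weight $O(\mathrm{OPT})$, or reports that no cover exists, in $O(n\log n)$ worst-case time.

**Corollary.** The same holds for weighted set cover by disks in the plane, and for weighted hitting set for disks in the plane or halfspaces in $\mathbb R^3$.

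The theorem improves all three theorems of [6]. It strengthens the static result of [7] by removing randomization and by allowing weights. The time bound is optimal in the algebraic computation tree model for every constant approximation factor (Section 8). Our approximation constant is large, and we do not optimize it.

### Approach and credits

The algorithms of [6, 7] reweight the halfspaces, treating one point at a time. We reweight the points, as in the classical multiplicative-weights method for covering LPs [17]. A round then only has to cover most of the current point mass at cost $O(\mathrm{OPT})$, which a threshold greedy algorithm can do. There are three main ingredients.

1. **Greedy without scanning $S$ (Section 3).** After preprocessing $S$, a round on $m$ points takes $O(m\log n)$ time. This extends the unweighted pruning step of [1] and [6, §4.2]. Centerpoints reduce all access to $S$ to point-location queries. This suffices when $m\le n/\log n$.
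2. **Many rounds for the price of one (Section 6).** We approximate each halfspace from inside by a union of a few precomputed blocks of points. Then $\Theta(\log\log n)$ rounds take $O(n\log n)$ time in total. A constant number of such phases leaves only $n/\log n$ points.
3. **Fast deterministic rounding (Section 4).** We use the repeated halving of quasi-uniform sampling [19, 5], derandomized by conditional expectations as suggested in [5]. Repairing each failure with its cheapest halfspace gives a potential that is quick to evaluate.

## 2. Conventions and tools

We work in the real RAM. Assume $n\ge4$ and put $L=\lceil\log_2 n\rceil$. Both $n$ and $L$ stay fixed when we pass to subsets. As usual, degeneracies, including repeated points or planes, are resolved by an infinitesimal perturbation. The halfspaces are first enlarged infinitesimally, so that containment is preserved and no input point lies on a bounding plane.

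The *level* of a point with respect to a set of planes is the number of planes below it. A *downward cell* is a tetrahedron with one vertex at $(0,0,-\infty)$. Its *conflict list* is the set of planes that meet it. This list includes every plane that is below some point of the cell.

The dual of an upper halfspace $h:\ z\ge\alpha x+\beta y+\gamma$ is the point $h^*=(\alpha,\beta,-\gamma)$. The dual of a point $p$ is the plane $p^*:\ z=p_1x+p_2y-p_3$. Then $p\in h$ if and only if $p^*$ is below $h^*$. Hence, for any point set $P$:

> **(D)** The level of $h^*$ with respect to $P^*$ is $|h\cap P|$. If a downward cell contains $h^*$, then its conflict list contains the duals of all points of $h\cap P$.

We identify points with their dual planes when discussing conflict lists. All algorithms in the following published results are deterministic.

**Fact 1 (shallow cuttings [8]; see also [6, §4.1]).** Given $m$ planes, one can construct $O(\log m)$ families of interior-disjoint downward cells, with their conflict lists, in $O(m\log m)$ total time, so that the following holds. For each integer $k\in[1,m]$, one of the families covers all points of level at most $k$, has $O(m/k)$ cells, and has conflict lists of size at most $c_0k$, where $c_0\ge1$ is a constant. The cell of a family met by a given vertical line can be found in $O(\log m)$ time.

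**Fact 2 (refinement [4, Lemma 4.1 of the arXiv version]).** There are constants $b>1$ and $c,c'\ge1$ with the following property. Let $H$ be a set of at most $N$ planes, and let $k\in[1,N]$. Suppose we are given at most $c'N/(bk)$ downward cells with their conflict lists, each of size at most $cbk$. In $O(N+(N/k)\log(N/k))$ time, one can construct at most $c'N/k$ downward cells with their conflict lists, each of size at most $ck$. The new cells cover every point that is covered by the given cells and has level at most $k$. As in [4], the initial family may be $\{\mathbb R^3\}$.

**Fact 3 ($\varepsilon$-approximations [15]).** For constant $\varepsilon>0$ and a point set $A\subset\mathbb R^3$, one can find in $O(|A|)$ time a subset $E$ of constant size such that every halfspace $h$ satisfies $\bigl||h\cap E|/|E|-|h\cap A|/|A|\bigr|\le\varepsilon$.

**Fact 4 (partition theorem [14]).** For a constant integer $r\ge2$, a set $A$ of more than $r$ points in $\mathbb R^3$ can be partitioned in $O(|A|)$ time into at most $r$ classes of size at most $4|A|/r$. Each class is enclosed in a simplex, and every plane crosses at most $c_1r^{2/3}$ of these simplices. The constant $c_1$ is independent of $r$.

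**Fact 5 ($(\le k)$-sets [11]).** For $m$ planes in $\mathbb R^3$ and $k\ge1$, at most $c_2mk^2$ distinct subsets of size at most $k$ occur as the set of planes below a point. Here $c_2$ is a constant.

We also use the centerpoint theorem. Every finite nonempty $D\subset\mathbb R^3$ has a point $v\in\operatorname{conv}D$ such that each closed halfspace containing $v$ contains at least $|D|/4$ points of $D$.

**Lemma 1.** Let $S_1\subseteq\dots\subseteq S_q$ be families of at most $n$ upper halfspaces, with $q=O(\log n)$. After $O(n\log n)$ preprocessing time, we can answer the following query in $O(\log n)$ time: given $j$ and $v\in\mathbb R^3$, find a member of $S_j$ containing $v$, or report that there is none.

*Proof.* Compute the lower envelope of the bounding planes of each $S_j\setminus S_{j-1}$, in $O(n\log n)$ total time [18]. Obtain the envelope of $S_j$ from that of $S_{j-1}$ by intersecting two convex polyhedra in $O(n)$ time [9]. Preprocess its projection for point location in $O(n)$ time [13]. A query tests the lowest plane on the vertical line through $v$. ∎

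Call an instance *normalized* if $S$ covers $X\ne\emptyset$, all halfspaces are upper halfspaces, and all weights are powers of two in $[1,2n^2]$.

**Lemma 2.** In $O(n\log n)$ time, and with a constant-factor loss in approximation, the problem reduces to at most six normalized instances of size at most $n$.

The proof is in Section 7. Until then, the instance is normalized, so $1\le\mathrm{OPT}\le2n^3$. We fix an optimal cover $S_{\rm opt}$ for the analysis. We apply Lemma 1 once to the families $\{h:w(h)\le2^j\}$ and obtain the following.

> **Oracle.** Given $v\in\mathbb R^3$ and $W>0$, find in $O(\log n)$ time a halfspace $h\in S$ with $v\in h$ and $w(h)\le W$, if one exists.

## 3. Threshold greedy without scanning the halfspaces

**Lemma 3.** Let $P$ be a multiset of $m$ points of $X$, with $1\le m\le2n$, and let $u>0$. There is a procedure $\mathrm{Greedy}(P,u)$ that runs in $O(m\log n)$ time and returns $T\subseteq S$ and $P'\subseteq P$ such that:

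1. $T$ covers $P\setminus P'$, and $|T|\le m$;
2. $w(T)\le Cum$, where $C=16b$;
3. $|h\cap P'|\le w(h)/u$ for every $h\in S$.

In particular, summing (3) over $S_{\rm opt}$ gives $|P'|\le\mathrm{OPT}/u$.

*Proof.* Initially all points are *alive*. The procedure selects halfspaces and deletes some of the points they cover. It returns the selected halfspaces as $T$ and the surviving points as $P'$.

Put $k_i=b^i$. Let $I\ge0$ be least with $k_I\ge m$, and put $N=k_I$. Define
$$S^{(i)}=\{h\in S:w(h)\le uk_i\}.$$
We run stages $i=I,I-1,\dots,0$ and maintain the following invariant.

> At the start of stage $i$, we have a family $\Gamma_i$ of at most $c'N/k_i$ downward cells that covers $h^*$ for every $h\in S^{(i)}$. Each cell has a conflict list of at most $ck_i$ alive points.

We start with $\Gamma_I=\{\mathbb R^3\}$.

**Test points.** Write $k=k_i$. Let $A$ be the set of alive points in the conflict list of one cell, and suppose $|A|\ge k/b$. Put
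$$\gamma=\frac{k}{b|A|}\in\Bigl[\frac1{bc},1\Bigr],\qquad \varepsilon=\frac1{16bc}\le\frac\gamma{16}.$$
Compute $E\subseteq A$ by Fact 3. Let $V$ contain one centerpoint of each subset $D\subseteq E$ with $|D|\ge\gamma|E|/2$. Then $|V|=O(1)$, and $V$ is computed in $O(k)$ time. It has two properties.

- *(a) A halfspace $h$ containing at least $k/b$ points of $A$ contains a point of $V$.* Indeed, $D=h\cap E$ has size at least $(\gamma-\varepsilon)|E|\ge\gamma|E|/2$, and its centerpoint lies in $\operatorname{conv}D\subseteq h$.
- *(b) A halfspace containing a point of $V$ contains at least $k/(16b)$ points of $A$.* Indeed, it contains at least $\gamma|E|/8$ points of $E$. So it contains at least $(\gamma/8-\varepsilon)|A|\ge\gamma|A|/16$ points of $A$.

**Stage $i$.** Process the cells of $\Gamma_i$ one at a time. For the current cell, repeat the following while $|A|\ge k/b$. Compute $V$ and call the oracle for each $v\in V$, with $W=uk$. If some call returns a halfspace, select one such $h$ and delete the points of $h\cap A$. Otherwise, go to the next cell. Deletions are recorded by global flags, and a list is filtered whenever it is read.

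By (b), each selection deletes at least $k/(16b)>0$ points and costs at most $uk$. Thus we pay at most $16bu$ per deleted point. This proves (1) and (2). It also shows that each cell causes at most $16bc$ selections.

By (a), once a cell has been processed, every $h\in S^{(i)}$ contains fewer than $k/b$ alive points of its list. By the invariant and (D), all alive points of such an $h$ belong to a single list. Therefore,
$$\text{after stage } i,\text{ every } h\in S^{(i)} \text{ contains fewer than } k_i/b \text{ alive points.}\tag{$*$}$$

If $i>0$, apply Fact 2 to $\Gamma_i$ and the alive points, with parameter $k_{i-1}$, to obtain $\Gamma_{i-1}$. For $h\in S^{(i-1)}\subseteq S^{(i)}$, the point $h^*$ is covered by $\Gamma_i$ and has level less than $k_{i-1}$ by $(*)$. So $\Gamma_{i-1}$ covers it, and the invariant holds.

**Proof of (3).** If $h\notin S^{(I)}$, then $w(h)/u>m$. Otherwise, let $i\ge0$ be least with $h\in S^{(i)}$. If $i=0$, then $(*)$ gives $h\cap P'=\emptyset$. If $i>0$, it gives $|h\cap P'|<k_{i-1}<w(h)/u$.

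**Time.** Stage $i$, including the refinement, takes $O(N+(N/k_i)\log n)$ time. The sum over all stages is $O(m\log n)$. ∎

A binary search for $\mathrm{OPT}$ would cost an extra factor of $\log\log n$. We avoid it by starting from a rough estimate.

**Lemma 4.** In $O(n\log n)$ time we can compute $\tau$ with $\tau\le2\,\mathrm{OPT}$ and $\mathrm{OPT}=O(L^2\tau)$.

*Proof.* Split $X$ into at most $L$ groups of size at most $\lceil n/L\rceil$. Set $\tau=1$ and process the groups in order, never resetting $\tau$.

An *attempt* on a group starts with $Y$ equal to that group. While $Y\neq\emptyset$, it calls $\mathrm{Greedy}(Y,2\tau/|Y|)$ and obtains a remainder $Y'$. If $|Y'|>|Y|/2$, the attempt fails. Otherwise it continues with $Y:=Y'$. After a failure, we double $\tau$ and retry the group.

By Lemma 3, failure implies $\tau<\mathrm{OPT}$. So $\tau\le2\,\mathrm{OPT}$ always holds, and there are $O(L)$ failures in total. The sizes of $Y$ decrease geometrically, so an attempt takes $O((n/L)\log n)=O(n)$ time. There are $O(L)$ attempts.

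A successful attempt makes at most $L+1$ calls and covers its group with weight at most $2C\tau(L+1)$. Hence the final $\tau$ satisfies $\mathrm{OPT}\le2CL(L+1)\tau$. ∎

## 4. Deterministic rounding

Sizes and weights of multisets are counted with multiplicity.

**Lemma 5.** Let $U$ be a multiset of halfspaces of $S$, and let $k\ge1$ be an integer. Let $P\subseteq X$ be a nonempty set whose points each lie in at least $k$ members of $U$. Then a cover of $P$ of weight $O(w(U)/k)$ can be found in time
$$O(n\log n+k|U|+k^2|P|).$$

*Proof.* Regard copies of a halfspace as distinct, shifted vertically by distinct infinitesimal amounts. The *list* of $p\in P$ consists of the $k$ members of $U$ whose planes are lowest on the vertical line through $p$. All of them contain $p$.

To compute the lists, apply Fact 1 to the at most $n$ distinct planes of $U$. The point just above the $k$-th lowest distinct plane on the line through $p$ has level $k$. So the conflict list of the cell met by this line contains the $k$ lowest distinct planes. (If there are at most $k$ distinct planes, use all of them.) Sort these $O(k)$ planes along the line and take the first $k$ copies.

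**Cost of repairs.** Let $\mathcal A$ be the family of *distinct* lists, viewed as sets. Let $w_{\min}(A)$ be the smallest weight in $A$. We claim that
$$\sum_{A\in\mathcal A}w_{\min}(A)\le c_2k^2\,w(U).\tag{1}$$
Put $U_x=\{h\in U:w(h)\ge x\}$. A list contained in $U_x$ consists of the $k$ lowest planes of $U_x$ on some vertical line. By Fact 5, there are at most $c_2k^2|U_x|$ such lists. Integrating over $x>0$ gives (1).

**A halving step.** Suppose $k\ge64$, and put $k'=\lceil k/2-k^{2/3}\rceil$. Then $k/4\le k'\le k/2$ and $k/(2k')\le1+4k^{-1/3}$. For $U'\subseteq U$, say that $A\in\mathcal A$ *fails* if $|A\cap U'|<k'$. Define
$$\Phi(U')=\frac{w(U')}{k'}+\sum_{A\text{ fails}}w_{\min}(A).$$

Suppose each member of $U$ is put in $U'$ independently with probability $1/2$. By Hoeffding's inequality, each list fails with probability at most $e^{-2k^{1/3}}$. Hence, by (1),
$$\mathbb E\,\Phi\le\frac{w(U)}k\Bigl(\frac{k}{2k'}+c_2k^3e^{-2k^{1/3}}\Bigr)\le\frac{w(U)}k\bigl(1+c_3k^{-1/3}\bigr)$$
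for an absolute constant $c_3$.

We find $U'$ with $\Phi(U')\le\mathbb E\,\Phi$ by conditional expectations. First remove duplicate lists by radix sorting. Tabulate $\Pr[\mathrm{Bin}(a,1/2)<j]$ for $0\le a,j\le k$, in $O(k^2)$ time. For each list, maintain the numbers of its kept members and its undecided members; these determine its conditional failure probability. Deciding whether to keep $h$ then takes $O(1)$ time, plus $O(1)$ for each list containing $h$. The whole step takes $O(k|U|+k^2|P|)$ time.

Output the cheapest member of each failed list, and discard the points having that list. For every other point, the $k'$ lowest members of $U'$ on its vertical line belong to its old list. They therefore contain the point and can be read off from that list. Continue with $U'$, $k'$ and these new lists.

When $k<64$, output all remaining members of $U$ and stop. Every point of $P$ is now covered.

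**Total weight and time.** Let $\Psi$ be the weight output so far plus the current value of $w(U)/k$. A halving step multiplies $\Psi$ by at most $1+c_3k^{-1/3}$. Since $k$ at least halves in each step, the product of these factors is $O(1)$. The total output has weight at most $64$ times the last value of $\Psi$. This is $O(w(U)/k)$ for the original $U$ and $k$. The running times of the steps are bounded by a geometric series. ∎

## 5. Reweighting the points

Let $P\subseteq X$ have $m\ge1$ points, and let $R\ge2$ be even. Give each point mass $\mu(p)=1$, and perform $R$ *rounds*. A round finds $T\subseteq S$ and a set $M\subseteq P$ of *missed* points such that
$$T\text{ covers }P\setminus M,\qquad w(T)=O(\mathrm{OPT}),\qquad \mu(M)\le m/16.\tag{2}$$
It then multiplies the masses in $M$ by $8$ and halves all other masses. Let $U$ be the multiset union of the $R$ families $T$.

**Lemma 6.** At all times, $\mu(P)\le m$ and $\mu(p)\le8^R$ for each $p$. After the $R$ rounds, we can cover all but at most $m/2^R$ points of $P$ with weight $O(\mathrm{OPT})$, in additional time $O(n\log n+R|U|+R^2m)$.

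*Proof.* If $\mu(P)\le m$ before a round, then afterwards $\mu(P)\le m/2+8\cdot m/16=m$. The bound on $\mu(p)$ is immediate.

A point missed in more than $R/2$ rounds ends with mass at least $8^{R/2}2^{-R/2}=2^R$. So there are at most $m/2^R$ such points. Every other point lies in at least $R/2$ members of $U$. Since $w(U)=O(R\cdot\mathrm{OPT})$, Lemma 5 with $k=R/2$ finishes the proof. ∎

**Trials.** We keep one global variable $\tau$, initialized by Lemma 4. A round is implemented by *trials*. A trial returns $T$ and $M$ such that $T$ covers $P\setminus M$ and $w(T)=O(\tau)$. It *succeeds* if $\mu(M)\le m/16$. After an unsuccessful trial, we discard its output, double $\tau$, and try again.

Both kinds of trial below are guaranteed to succeed when $\tau\ge\mathrm{OPT}$. Consequently $\tau\le2\,\mathrm{OPT}$ always holds, and a successful trial satisfies (2). Over the entire algorithm, $\tau$ grows by a factor of $O(L^2)$. So there are only $O(\log L)$ unsuccessful trials in total.

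**Lemma 7 (few points).** If $m\le n/L$, then a cover of $P$ of weight $O(\mathrm{OPT})$ can be found in $O(n\log n)$ time.

*Proof.* Use $R=2L$, so that $m/2^R<1$. A trial forms the multiset $\hat P$ with $\lceil\mu(p)\rceil$ copies of each $p\in P$. Then $|\hat P|\le2m$. It calls $\mathrm{Greedy}(\hat P,16\tau/m)$ and obtains $T$ and $\hat P'$, with $w(T)\le32C\tau$ and $|T|\le2m$.

Let $M$ consist of the points all of whose copies belong to $\hat P'$. Then $T$ covers $P\setminus M$, and
$$\mu(M)\le|\hat P'|\le\frac{\mathrm{OPT}}{\tau}\cdot\frac m{16}.$$
Thus the trial succeeds if $\tau\ge\mathrm{OPT}$.

There are $O(L)$ trials, each taking $O(m\log n)=O(n)$ time. Since $|U|\le2mR\le4n$ and $R^2m\le4nL$, Lemma 6 takes $O(n\log n)$ time. ∎

## 6. Reducing the number of points

In this section, set
$$R=2\Bigl\lceil\frac{\log_2L}{42}\Bigr\rceil,\qquad\lambda=2^R,\qquad\text{so that}\quad L^{1/21}\le\lambda<4L^{1/21}.$$
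We will carry out $R$ rounds on up to $n$ points in $O(n\log n)$ total time. The first lemma describes a standard partition tree, truncated at small depth.

**Lemma 8.** Given a point set $A$ and $0<\delta\le1/2$, we can partition $A$ into $O(\delta^{-4})$ *blocks* in $O(|A|\log(1/\delta))$ time so that the following holds. For any halfspace $h$, we can list in $O(\delta^{-4})$ time some blocks that are contained in $h$ and together contain all but at most $\delta|A|$ points of $h\cap A$.

*Proof.* Fix a constant $r\ge2$ with $4c_1r^{-1/3}\le r^{-1/4}$. In Fact 4, the classes whose simplices are crossed by a given plane then hold at most an $r^{-1/4}$ fraction of the points.

Apply Fact 4 recursively to depth $d=\lceil4\log_r(1/\delta)\rceil$. A node of smaller depth with at most $r$ points is instead split into singleton leaves, which are never crossed. The blocks are the leaves. The tree has $O(r^d)=O(\delta^{-4})$ nodes and is built in $O(|A|d)$ time.

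Given $h$, descend from the root through the children whose simplices are crossed by its boundary. At a child whose simplex lies in $h$, report all leaves of its subtree. Every unreported point of $h\cap A$ belongs to a crossed node of depth $d$ reached by this descent. By induction on the depth, these nodes hold at most $r^{-d/4}|A|\le\delta|A|$ points. ∎

**Lemma 9.** Let $Q\subseteq X$, and suppose we are given numbers $x_h\ge|h\cap Q|$ for all $h\in S$. In $O(n\log n)$ time we can construct:

- a family of blocks, which are subsets of $Q$, of total size $O(nL/R)$;
- for each $h\in S$, a set $\mathrm{core}(h)\subseteq h\cap Q$, represented as a disjoint union of $O(\lambda^{20})$ blocks, such that
$$|(h\cap Q)\setminus\mathrm{core}(h)|\le\frac{x_h}{32\lambda^4}.$$

*Proof.* We may assume $Q\ne\emptyset$. Apply Fact 1 to $Q^*$, but use only the *scales* $k=\min(\lambda^i,|Q|)$ for $i=0,1,\dots$. There are $O(L/R)$ scales. At each scale, the conflict lists have total size $O(n)$.

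Apply Lemma 8 to each of these lists, with $\delta=1/(32c_0\lambda^5)$. The resulting blocks have total size $O(nL/R)$. Since $\log(1/\delta)=O(R)$, they are constructed in $O(nL)$ time.

If $x_h<1$, then $h\cap Q=\emptyset$, and we let the core be empty. Otherwise, take the smallest scale $k\ge\min(x_h,|Q|)$. Then $|h\cap Q|\le k\le\lambda x_h$. Locate the cell at this scale that contains $h^*$. By (D), its conflict list $A$ contains $h\cap Q$. Let $\mathrm{core}(h)$ be the union of the blocks of $A$ that Lemma 8 reports for $h$. The number of omitted points is at most
$$\delta|A|\le\delta c_0\lambda x_h=\frac{x_h}{32\lambda^4}.$$
Each halfspace takes $O(\log n+\lambda^{20})=O(\log n)$ time. ∎

**Lemma 10 (one phase).** Given $P\subseteq X$ with $m\ge1$ points, we can cover all but at most $m/\lambda$ of them with weight $O(\mathrm{OPT})$ in $O(n\log n)$ time.

*Proof.* We run the $R$ rounds of Section 5 with the following trials.

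**Setup.** Let $\sigma$ be the current value of $\tau$. Call $\mathrm{Greedy}(P,\sigma/m)$ to obtain a family $T_0$ and a remainder $Q$. Then $w(T_0)\le C\sigma$, and
$$|h\cap Q|\le x_h:=w(h)\,m/\sigma\qquad\text{for all }h\in S.$$
Apply Lemma 9 with these numbers.

Whenever a doubling makes $\tau>\lambda\sigma$, redo the setup with $\sigma=\tau$. The masses and the completed rounds are kept. Thus $\sigma\le\tau\le\lambda\sigma$ in every trial. Since $\tau$ grows by a factor of only $O(L^2)=O(\lambda^{42})$, there are $O(1)$ setups.

**A trial.** Put $u=32\tau/m$, $T=T_0$ and $M=Q$. Scan the halfspaces $h\in S$ once. Whenever
$$\mu(\mathrm{core}(h)\cap M)\ge w(h)/u,$$
add $h$ to $T$ and remove $\mathrm{core}(h)$ from $M$.

At the end, $T$ covers $P\setminus M$. Each added halfspace costs at most $u$ times the mass it removes, so
$$w(T)\le C\sigma+u\,\mu(P)\le(C+32)\tau.$$

Since $M$ only shrinks, at the end every $h\in S$ satisfies $\mu(\mathrm{core}(h)\cap M)<w(h)/u$. Every point has mass at most $8^R=\lambda^3$, and $S_{\rm opt}$ covers $M\subseteq Q$. Therefore
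$$\mu(M)\le\sum_{h\in S_{\rm opt}}\Bigl(\frac{w(h)}u+\lambda^3\frac{x_h}{32\lambda^4}\Bigr)
=\frac m{32}\Bigl(\frac{\mathrm{OPT}}\tau+\frac{\mathrm{OPT}}{\lambda\sigma}\Bigr)
\le\frac{\mathrm{OPT}}\tau\cdot\frac m{16}.$$
So the trial succeeds if $\tau\ge\mathrm{OPT}$, as required.

**Time.** Each point stores the blocks that contain it. For each block $B$, we compute $\mu(B\cap M)$ at the start of the trial and then maintain it. Testing a halfspace means adding $O(\lambda^{20})$ of these values.

To remove a core, we scan those of its blocks that have not yet been scanned in this trial. When a point leaves $M$, we subtract its mass from every block containing it. Each point–block incidence is handled $O(1)$ times. So a trial takes $O(nL/R+n\lambda^{20})$ time.

There are $R+O(\log L)=O(R)$ trials. Since $R\le\lambda$ and $\lambda^{21}=O(L)$, they take $O(nL)$ time in total. Finally, $|U|\le nR$, so Lemma 6 takes $O(n\log n+nR^2)=O(n\log n)$ time. It leaves at most $m/2^R=m/\lambda$ points. ∎

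**Proof of the Theorem.** Normalize by Lemma 2, build the oracle, and initialize $\tau$ by Lemma 4. Starting from $P=X$, apply Lemma 10 twenty-one times, each time to the points left over, and stop early if none remain. At most $n/\lambda^{21}\le n/L$ points remain. Cover them by Lemma 7. Each of these at most 22 steps takes $O(n\log n)$ time and contributes weight $O(\mathrm{OPT})$. ∎

## 7. Normalization: proof of Lemma 2

### 7.1 Reduction to upper halfspaces

Sort $S=\{h_1,h_2,\dots\}$ by nondecreasing weight. Let $j$ be largest such that $h_1,\dots,h_j$ do not cover all of $\mathbb R^3$.

Write the complement of $h_i$ as $\{x:a_i\cdot x<\beta_i\}$. A prefix fails to cover $\mathbb R^3$ exactly when the following four-variable linear program has a positive optimum: maximize $t$ subject to $t\le1$ and $a_i\cdot x+t\le\beta_i$ for all $i$ in the prefix. Binary search with linear-time linear programming [16] finds $j$, and a point $o\notin h_1\cup\dots\cup h_j$, in $O(n\log n)$ time.

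If $j<|S|$, an optimal basis of the program for the prefix of length $j+1$ gives at most four halfspaces that cover $\mathbb R^3$. Their total weight is at most $4w(h_{j+1})$. This is a 4-approximation whenever some optimal cover uses an $h_i$ with $i>j$. It therefore suffices to solve the instance restricted to $h_1,\dots,h_j$, if it is feasible, and return the cheaper of the available candidates. If there is no candidate, no cover exists.

Translate $o$ to the origin. If $o\in X$, the restricted instance is infeasible. Otherwise, split $X$ into at most six classes according to the position and sign of the first nonzero coordinate. Solving the classes separately loses a factor of at most six.

After permuting and reflecting coordinates, all points of a class have $x_3>0$. Each remaining halfspace avoids the origin, so it has the form $\alpha_1x_1+\alpha_2x_2+\alpha_3x_3\ge1$. Under the map
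$$x\mapsto(\xi,\eta,\zeta)=(x_1/x_3,\ x_2/x_3,\ -1/x_3),$$
this condition becomes $\zeta\ge-\alpha_1\xi-\alpha_2\eta-\alpha_3$, which is an upper halfspace. Feasibility of each class can now be checked by Lemma 1.

### 7.2 Bounding the weights

Consider a feasible instance with $X\neq\emptyset$ and with upper halfspaces sorted by weight. Let $h^\circ$ be the last halfspace in the shortest prefix that covers $X$, and put $w^\circ=w(h^\circ)$. Then
$$w^\circ\le\mathrm{OPT}\le nw^\circ.$$
Discard all halfspaces heavier than $nw^\circ$. Raise all weights below $w^\circ/n$ to $w^\circ/n$, which at most doubles the optimum. Divide all weights by $w^\circ/n$ and round them up to powers of two, losing another factor of two. The instance is now normalized.

It remains to find $h^\circ$ in $O(n\log n)$ time. A direct binary search would take $O(n\log^2n)$ time, so we use two steps.

**Step 1: reduce the number of halfspaces.** Cut the sorted list into at most $L$ consecutive segments, each containing at most $\lceil|S|/L\rceil$ halfspaces. Apply Lemma 1 to the unions of the first $1,2,\dots$ segments.

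Start with $j=1$. For each point in turn, increment $j$ until the first $j$ segments cover it. This takes $O(n+L)$ queries, and at the end $h^\circ$ lies in segment $j$. For the purpose of finding $h^\circ$, delete the points covered by earlier segments, and keep only the halfspaces of segment $j$. This does not change $h^\circ$.

Performing this reduction twice leaves at most $\lceil n/L^2\rceil$ halfspaces. Number them $0,1,\dots$ in order.

**Step 2: search with backtracking.** Split the remaining points into at most $L^2$ groups of size at most $\lceil n/L^2\rceil$. For a group $G$, let $f(G)\in[0,2^L)$ be the last index of the shortest prefix that covers $G$. We want $\max_G f(G)$.

A *test* "is $f(G)\ge x$?" asks whether the halfspaces of index less than $x$ fail to cover $G$. Building their lower envelope and locating the points of $G$ answers it in $O(\lceil n/L^2\rceil\log n)$ time. So it suffices to use $O(L^2)$ tests. We do this with a backtracking walk, similar to those used in noisy binary search [12].

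Let $\ell$ be the largest threshold for which a test has answered yes, with $\ell=0$ initially. Thus $\ell\le\max_Gf(G)$. We walk in the binary tree of dyadic subintervals of $[0,2^L)$, starting at the root. At a node $[a,a')$ of depth $d$, we keep a stack of groups $G_1,\dots,G_d$ with these invariants:

- $a\le\ell$;
- $f(G_i)$ is less than the right endpoint of the interval at depth $i$ on the current path;
- every discarded group $G$ has $f(G)\le\ell$.

Process each group $G$ as follows, where $[a,a')$ always denotes the current node.

1. While $d>0$ and $f(G)\ge a'$, pop and discard $G_d$, and move to the parent. This is valid because $f(G_d)<a'\le\ell$.
2. Now $f(G)<a'$. If the node is a leaf, then $f(G)\le a\le\ell$, so discard $G$.
3. Otherwise, test whether $f(G)\ge(a+a')/2$. Move to the right child if so and to the left child if not. Push $G$.

Each operation preserves the invariants. Each group is popped at most once, so there are $O(L^2)$ tests. At the end, at most $L$ groups remain on the stack. Compute their values by binary search, using $O(L^2)$ more tests. The maximum of these values and $\ell$ is $\max_Gf(G)$. This identifies $h^\circ$ and proves Lemma 2. ∎

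## 8. The corollary and optimality

**Proof of the Corollary.** The lifting map $(x,y)\mapsto(x,y,x^2+y^2)$ turns disks into halfspaces and preserves containment. This reduces both disk problems to the corresponding halfspace problems.

For hitting set, split the halfspaces into at most six classes according to the position and sign of the first nonzero coordinate of the inner normal. After permuting and reflecting coordinates, each class consists of upper halfspaces. Duality turns hitting such a class into a weighted set cover instance with halfspaces. Apply the Theorem to each class and take the union of the solutions. ∎

**Optimality.** Chan and He [6] note that deciding feasibility takes $\Omega(n\log n)$ time. With weights, the bound also holds for instances promised to be feasible.

Fix an approximation factor $\alpha$. Given reals $x_1,\dots,x_n$, take the points $(x_j,0)$. For $i=1,\dots,n$, take a disk of weight 1 whose diameter is the segment $[2i,2i+1]\times\{0\}$. Add one disk of weight $\alpha n+1$ that contains all the points.

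An $\alpha$-approximate cover avoids the last disk if and only if every $x_j$ lies in $\bigcup_i[2i,2i+1]$. The set of such inputs has $n^n$ connected components. By Ben-Or's theorem [2], any algebraic computation tree for this task has depth $\Omega(n\log n)$.
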